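\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname*{Res}_{s=1}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[The Ratio of $D_4$ to $S_4$ Quartic Extensions]{The Typical and Minimal Ratio of $D_4$ to $S_4$ Quartic Extensions of Number Fields}
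\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a number field $F$, the quartic extensions with Galois group $D_4$ and those with Galois group $S_4$ both have positive density. Friedrichsen and Keliher showed that the ratio of these densities is $\gg(\log|D_F|)^{\log 2-\epsilon}$ for 100\% of quadratic fields $F$. We replace this bound by an asymptotic formula, and we give an unconditional lower bound for every number field. We also show that the ratio can be as small as $(\log\log\log|D_F|)^{-6+o(1)}$ for quadratic $F$. The exponent $6$ is optimal apart from a very thin set of fields, which is empty under the quasi-Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

A quartic field chosen at random need not have Galois group $S_4$. In the ordering by discriminant, $S_4$ and $D_4$ both occur with positive probability, by theorems of Bhargava \cite{Bh} and of Cohen, Diaz y Diaz, and Olivier \cite{CDO}. The same is true over every number field $F$ \cite{BSW,CDO}. Let $N_4^F(x;G)$ count the isomorphism classes of quartic extensions of $F$ with Galois group $G$ and relative discriminant of norm less than $x$, and put
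$$R(F)=\lim_{x\to\infty}\frac{N_4^F(x;D_4)}{N_4^F(x;S_4)}.$$
Although $R(\Q)\approx 0.2$, the main theorem of Friedrichsen and Keliher \cite{FK} states that
\begin{equation}\label{FKmain}
R(F)\gg(\log|D_F|)^{\log 2-\epsilon}\quad\text{for 100\% of quadratic fields }F,
\end{equation}
where $D_F$ is the discriminant of $F$. Keliher \cite{Ke} found a similar bias over function fields. The error term in the count of $D_4$ extensions has since been studied in \cite{BFSV,MT}, but we know of no improvement to \eqref{FKmain}.

Our main result is an asymptotic formula for $R(F)$. Let $\cF(X)$ be the set of quadratic fields with $|D_F|\le X$, and let $\omega(n)$ count the primes dividing $n$.

\begin{theorem}\label{main}
For a quadratic field $F$, let $c(F)$ be the explicit Euler product \eqref{cdef}, which lies between two positive absolute constants. Then
$$\sum_{F\in\cF(X)}\left|R(F)-c(F)2^{\omega(D_F)}\right|\ll X(\log\log X)^3.$$
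Hence, for each $\epsilon>0$, 100\% of quadratic fields satisfy
$$R(F)=c(F)2^{\omega(D_F)}+O\left((\log\log|D_F|)^{3+\epsilon}\right).$$
\end{theorem}

The main term is usually $(\log|D_F|)^{\log 2+o(1)}$, so it is far larger than the error. One consequence is that the $\epsilon$ in \eqref{FKmain} cannot be removed.

\begin{cor}\label{EK}
As $F$ runs over quadratic fields ordered by $|D_F|$, the quantity
$$\frac{\log R(F)-(\log 2)\log\log|D_F|}{(\log 2)\sqrt{\log\log|D_F|}}$$
has a standard normal limiting distribution. In particular, for each fixed $A>0$, exactly 50\% of quadratic fields have $R(F)\ge A(\log|D_F|)^{\log 2}$.
\end{cor}

We turn to bounds that hold for every field. For $F$ of degree $d$, it is shown in \cite[Theorem 1.3]{FK} that GRH implies
\begin{equation}\label{FKgrh}
R(F)\gg_d\frac{\#\Cl_F[2]-1}{(\log\log|D_F|)^d}.
\end{equation}
Any fixed zero-free half-plane would serve equally well in that argument. Say that the quasi-Riemann hypothesis (QRH) holds \emph{in degree $d$} if there is a $\theta<1$ such that no $L$-function of a quadratic Hecke character of a degree $d$ field vanishes in $\re s>\theta$. Zero-free half-planes have recently been announced in the preprints \cite{OAI}, for Dirichlet $L$-functions, and \cite{Liu}, for Hecke $L$-functions over number fields. We have not verified these proofs, so we name QRH as a hypothesis wherever we use it.

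\begin{theorem}\label{lower}
Let $F$ be a number field of degree $d\ge2$. Put $h=\#\Cl_F[2]$ and $T=\max(4,\log\log|D_F|)$. Then
\begin{equation}\label{lowereq}
R(F)\gg_d\begin{cases}h&\text{if }h\ge T,\\ h\,(h/T)^{4d-2}(\log T)^{-8d}&\text{if }h<T.\end{cases}
\end{equation}
If QRH holds in degree $d$, or if $d=2$ and QRH holds in degree $1$, then \eqref{lowereq} holds with $T=\max(4,\log\log\log|D_F|)$ and a constant depending also on $\theta$.
\end{theorem}

Thus both GRH and the denominator can be dropped from \eqref{FKgrh} once $h\ge\log\log|D_F|$. Under QRH the denominator can always be replaced by $(\log\log\log|D_F|)^{4d-2+\epsilon}$ for large $|D_F|$.

These theorems suggest that $R(F)\gg2^{\omega(D_F)}$ might hold for every quadratic field. This is false. In fact $R(F)$ is not bounded away from zero, and the exponent $4d-2=6$ is the true one.

\begin{theorem}\label{minimal}
Let $\epsilon>0$ and let $X$ be sufficiently large.
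\begin{enumerate}[\rm(a)]
\item At least $X^{1-\epsilon}$ fields $F\in\cF(X)$ have $R(F)\le(\log\log\log X)^{-6+\epsilon}$.
\item At most $X^{\epsilon}$ fields $F\in\cF(X)$ have $R(F)\le(\log\log\log X)^{-6-\epsilon}$.
\item If QRH holds in degree $1$, then the minima of $R(F)$ and of $R(F)/2^{\omega(D_F)}$ over $\cF(X)$ are both $(\log\log\log X)^{-6+o(1)}$.
\end{enumerate}
\end{theorem}

So the proportion of $S_4$ extensions among the quartic extensions of a quadratic field can be arbitrarily close to 100\%. We do not know whether the exponent $4d-2$ is sharp for $d\ge3$.

Finally, we measure how often \eqref{FKmain} fails by any given power of $\log|D_F|$.

\begin{theorem}\label{exceptions}
Fix $0\le\alpha\le1$, and interpret $0\log0$ as $0$. Then
$$\#\left\{F\in\cF(X):R(F)\le(\log|D_F|)^{\alpha\log2}\right\}=\frac{X}{(\log X)^{1-\alpha+\alpha\log\alpha+o(1)}}.$$
In particular, $S_4$ extensions are at least as common as $D_4$ extensions for $X/(\log X)^{1+o(1)}$ of the fields in $\cF(X)$.
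\end{theorem}

Section \ref{counting} expresses $R(F)$ as a sum of values $L(1,\chi)$ and outlines the arguments. Section \ref{Lsection} contains the estimates for these values. Theorem \ref{main} is proved in Section \ref{mainsection} and the lower bounds in Section \ref{lowersection}. Section \ref{examples} constructs fields with small $R(F)$ and completes the proofs of Theorems \ref{minimal} and \ref{exceptions}.

\section{Field Counting and Proof Strategy}\label{counting}

Write $(r_1(F),r_2(F))$ for the signature of $F$, and $D_{E/F}$ for the norm of the relative discriminant of $E/F$. We rely on two counting theorems.

\begin{theorem}[Bhargava, Shankar, Wang {\cite[Theorem 1]{BSW}}]
For every number field $F$,
$$\lim_{x\to\infty}\frac{N_4^F(x;S_4)}{x}=\frac12\left(\frac5{12}\right)^{r_1(F)}\left(\frac1{24}\right)^{r_2(F)}\res\zeta_F(s)\prod_\fp\left(1+\N\fp^{-2}-\N\fp^{-3}-\N\fp^{-4}\right).$$
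\end{theorem}

\begin{theorem}[Cohen, Diaz y Diaz, Olivier \cite{CDO}]
For every number field $F$,
$$\lim_{x\to\infty}\frac{N_4^F(x;D_4)}{x}=\frac12\sum_{[E:F]=2}\frac{\res\zeta_E(s)}{2^{r_2(E)}D_{E/F}^2\,\zeta_E(2)}.$$
\end{theorem}

We quote the second formula in the form given in \cite[Theorem 3]{MT}. The power of $2$ depends on the signature of $E$, which matters for the value of $c(F)$.

Let $\cX_F$ be the group of primitive Hecke characters of $F$ of order at most $2$. A nontrivial $\chi\in\cX_F$ corresponds to a quadratic extension $E/F$. Let $q(\chi)=D_{E/F}$ be the norm of its conductor, and let $i(\chi)$ be the number of real places of $F$ that become complex in $E$. For the trivial character, $q=1$ and $i=0$. Since $\zeta_E(s)=\zeta_F(s)L(s,\chi)$ and $r_2(E)=2r_2(F)+i(\chi)$, for $F$ of degree $d$ we get
\begin{equation}\label{ratio}
R(F)=\kappa(F)\sum_{\chi\ne1}\frac{2^{-i(\chi)}}{q(\chi)^2}\frac{L(1,\chi)}{L(2,\chi)}\asymp_d\sum_{\chi\ne1}\frac{L(1,\chi)}{q(\chi)^2},
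\end{equation}
where every term is positive and
$$\kappa(F)=\left(\frac{12}5\right)^{r_1(F)}6^{r_2(F)}\prod_\fp\frac{1-\N\fp^{-2}}{1+\N\fp^{-2}-\N\fp^{-3}-\N\fp^{-4}}\asymp_d1.$$
For $m\in\Q^\times$, we write $\chi_m\in\cX_\Q$ for the character of $\Q(\sqrt m)/\Q$ and $\eta_m\in\cX_F$ for the character of $F(\sqrt m)/F$.

Whenever $F$ is quadratic we abbreviate $D_F$ to $D$. Genus theory gives $\#\Cl_F[2]\asymp2^{\omega(D)}$. To define $c(F)$, set, for a prime $\fp$ of $F$ and $x\in F_\fp^\times$,
$$w_\fp(x)=\begin{cases}1+\N\fp^{-1}&\text{if $x$ is a square},\\ (1+\N\fp^{-2})/(1+\N\fp^{-1})&\text{if $F_\fp(\sqrt x)/F_\fp$ is unramified of degree $2$},\\ \N\fp^{-2f}&\text{if $F_\fp(\sqrt x)/F_\fp$ has discriminant $\fp^f$ with $f\ge1$}.\end{cases}$$
At an infinite place $u$, put $w_u(x)=1/2$ if $u$ is real and $x<0$, and $w_u(x)=1$ otherwise. For a place $v$ of $\Q$ and $x\in V_v=\Q_v^\times/\Q_v^{\times2}$, let $\phi_v(x)=\prod_{u\mid v}w_u(x)$. We define
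\begin{equation}\label{cdef}
\mu_v=\frac12\sum_{x\in V_v}\phi_v(x),\qquad c(F)=\frac{\kappa(F)}{2^{\omega(D)+1}}\prod_v\mu_v.
\end{equation}
For an odd prime $p$, write $a_p=1+1/p$ and $b_p=(p^2+1)/(p^2+p)$. Then
$$\mu_p=\begin{cases}\frac12(a_p^2+b_p^2)+p^{-4}=1+O(p^{-2})&\text{if $p$ splits in $F$},\\ 1+p^{-2}+p^{-4}&\text{if $p$ is inert in $F$},\\ a_p+b_p=2+2/(p^2+p)&\text{if $p\mid D$}.\end{cases}$$
Also $\mu_\infty\in\{5/8,1\}$ and $1/2\le\mu_2\le9$. Hence $c(F)\asymp1$.

Call a squarefree integer $n$, of either sign, \emph{admissible} for $D$ if $\leg np=1$ for every odd prime $p$ that divides $D$ but not $n$. Let $\tau$ be the divisor function.

\begin{lemma}\label{structure}
Let $F$ be a quadratic field. For each $q\ge1$ there are $O(2^{\omega(D)}\tau(q))$ characters $\chi\in\cX_F$ with $q(\chi)=q$. Suppose that such a $\chi\neq1$ corresponds to $E=F(\sqrt\beta)$, and let $n$ be the squarefree integer with $\N_{F/\Q}\beta\in n\Q^{\times2}$.
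\begin{enumerate}[\rm(i)]
\item The integer $n$ divides $q$ and is admissible for $D$.
\item If $n=1$, then $\chi=\eta_e=\eta_{e'}$ and $L(s,\chi)=L(s,\chi_e)L(s,\chi_{e'})$, where $e,e'\ne1$ are fundamental discriminants with $|ee'|=|D|q$.
\item If $n\ne1$ and $q<|D|/4$, then $L(s,\chi)$ is the $L$-function of a cuspidal automorphic representation of $\mathrm{GL}_2$ over $\Q$ of conductor $|D|q$. It also equals $L(s,\psi)$ for some $\psi\in\cX_K$, where $K=\Q(\sqrt n)$ and $|D_K|q(\psi)=|D|q$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $\tau(q)$ ideals of norm $q$. The conductor determines $\chi$ on the local units at all odd primes, and there are $O(1)$ choices at the places above $2$ and $\infty$. Two characters for which these data agree differ by a character of $\Cl_F/\Cl_F^2$. This gives the count.

Write $(\beta)=\fa\fc^2$ with $\fa$ squarefree and integral. Then $\fa$ divides the conductor, so $n\mid\N\fa\mid q$. As $n$ is a norm from $F$, every Hilbert symbol $(D,n)_p$ is $1$. This proves (i).

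The field $E$ is biquadratic if $n=1$, cyclic if $n\in D\Q^{\times2}$, and otherwise has Galois closure with group $D_4$. Part (ii) follows from the conductor--discriminant formula. In (iii) the cyclic case is impossible, since $|n|\le q<|D|/4$. So $\chi$ induces the irreducible two-dimensional representation of $D_4$, and its automorphic induction is cuspidal. The Galois closure is generated over $K$ by the numbers $\sqrt\beta\pm\sqrt{\beta'}$, where $\beta'$ is the conjugate of $\beta$, and their squares lie in $K$. Hence the same representation is also induced from a quadratic character of $K$.
\end{proof}

We call $\chi$ \emph{biquadratic} in case (ii). The \emph{factors} of $L(s,\chi)$ are the two Dirichlet $L$-functions in case (ii), and $L(s,\chi)$ itself in case (iii). Each factor has conductor dividing $Dq$.

Friedrichsen and Keliher keep only the genus characters in \eqref{ratio} and apply Chebyshev's inequality to $\log L(1,\chi)$. We keep all the characters. Admissibility shows that those which are not biquadratic are rare, and the biquadratic ones can be summed by Poisson summation for the Hilbert symbol. For the lower bounds we use that $\chi\mapsto\chi(\fp)$ is a positive definite function on $\cX_F$, which prevents many values $L(1,\chi)$ from being small at once. For the examples we choose the split primes of $F$ so that this constraint is nearly attained.

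Several of the tools are borrowed. Short Euler products for $L(1,\chi)$ go back to Littlewood \cite{Lit}. Their combination with zero density estimates and high moments follows Elliott and Granville--Soundararajan; see \cite[Section 2]{GS}. Prescribing a character at small primes by a congruence is Chowla's method \cite{Ch}. Poisson summation is used to count abelian extensions in \cite{FLN}, and the passage from $F$ to $K$ in Lemma \ref{structure}(iii) is central to \cite{ASVW}. The positivity argument is related to the Landau--Page theorem and to the repulsion of characters in \cite{BGS}.

\section{Behavior of $L(1,\chi)$}\label{Lsection}

From now on $X$ is large and $\cL=\log X$. For a field $K$ of degree $d$ and $\chi\in\cX_K$, put
$$S_z(\chi)=\sum_{p\le z}\frac1p\sum_{\N\fp=p}\chi(\fp).$$
The inner sum is the $p$th Dirichlet coefficient of $L(s,\chi)$. So $S_z(\chi)$ depends only on the $L$-function, and it is additive over factors. By Mertens' theorem, for $z\ge3$ and fixed $A\ge1$,
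$$|S_z(\chi)|\le d(\log\log z+1),\qquad S_{z^A}(\chi)=S_z(\chi)+O_{A,d}(1).$$
We use these estimates without comment.

\subsection{Estimates for a Single Field}

\begin{lemma}\label{long}
Let $K$ have degree $d\geq1$ and let $Q\ge\max(3,|D_K|)$. Every nontrivial $\chi\in\cX_K$ with $q(\chi)\le Q$ satisfies $L(1,\chi)\ll_d\exp S_Q(\chi)$. With at most one exception, these characters also satisfy $L(1,\chi)\gg_d\exp S_Q(\chi)$.
\end{lemma}

\begin{proof}
Put $\sigma=1+1/\log Q$. The Euler product gives $\log L(\sigma,\chi)=S_Q(\chi)+O_d(1)$ and $(L'/L)(\sigma,\chi)\ll_d\log Q$. For $1\le s\le\sigma$, the Hadamard product gives
\begin{equation}\label{hadamard}
\frac{L'}{L}(s,\chi)=\sum_\rho\frac{s-\re\rho}{|s-\rho|^2}+O_d(\log Q),
\end{equation}
where $\rho$ runs over the nontrivial zeros. The sum is nonnegative, so integrating over $[1,\sigma]$ proves the upper bound.

Suppose that every zero has $|1-\rho|\ge1/(32\log Q)$. Then $|\sigma-\rho|\le33|s-\rho|$ for $1\le s\le\sigma$. So the sum in \eqref{hadamard} is at most $33^2$ times its value at $\sigma$, which is $O_d(\log Q)$. Integrating proves the lower bound.

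Two distinct nontrivial characters with $q(\chi)\le Q$ cut out a biquadratic extension $K'/K$ with $|D_{K'}|\le Q^8$. By \cite[Lemma 3]{St}, $\zeta_{K'}$ has at most one zero, counted with multiplicity, within $1/(4\log|D_{K'}|)$ of $1$. So at most one character violates our supposition.
\end{proof}

Lemmas \ref{structure} and \ref{long} show that, for $F\in\cF(X)$ and $Q\ge1$,
\begin{equation}\label{tail}
\sum_{q(\chi)\ge Q}\frac1{q(\chi)^2}\ll\frac{2^{\omega(D)}}{\sqrt Q},\qquad\sum_{\substack{\chi\ne1\\q(\chi)\ge Q}}\frac{L(1,\chi)}{q(\chi)^2}\ll\frac{2^{\omega(D)}\cL^2}{\sqrt Q}.
\end{equation}

Fix $0<\delta<1/2$ and put $y=\cL^{8/\delta}$. For nontrivial $\chi\in\cX_K$, the function $L(s,\chi)$ has conductor $C=|D_K|q(\chi)$. Call it \emph{good} if it has no zero with $\re s>1-\delta$ and $|\im s|\le C$, and \emph{bad} otherwise.

\begin{lemma}\label{short}
If $L(s,\chi)$ is good and $\cL^5\le C\le X^2$, then
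$$L(1,\chi)=\left(1+O_{d,\delta}(\cL^{-2})\right)\prod_{p\le y}\prod_{\fp\mid p}\left(1-\frac{\chi(\fp)}{\N\fp}\right)^{-1}.$$
In particular, $L(1,\chi)\asymp_{d,\delta}\exp S_\cL(\chi)$.
\end{lemma}

\begin{proof}
This is Littlewood's argument. The convexity bound and the Borel--Carath\'eodory theorem, applied on discs centered at $2+it$, give $\log L(s,\chi)\ll\cL$ for $\re s\ge1-\delta/2$ and $|\im s|\le\cL^4$. Write $\log L(s,\chi)=\sum\lambda_nn^{-s}$, where $|\lambda_n|\le d$ and $\lambda_n$ is supported on prime powers. Perron's formula gives
$$\sum_{n\le y}\frac{\lambda_n}n=\frac1{2\pi i}\int_{1/\log y-i\cL^4}^{1/\log y+i\cL^4}\log L(1+s,\chi)\frac{y^s}s\,ds+O(\cL^{-3}).$$
Move the contour to $\re s=-\delta/2$. The residue is $\log L(1,\chi)$, and the new integrals are $O(\cL^{-3}\log\cL)$. The prime powers $p^k>y$ with $p\le y$ contribute $O(y^{-1/2})$ to the logarithm of the product.
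\end{proof}

\subsection{Estimates for Most Quadratic Fields}

Bad factors are rare because of the following case of \cite[Theorem 1.2]{TZ}.

\begin{theorem}[Thorner, Zaman]
There is an absolute constant $c_0$ with the following property. Let $Q,H\ge1$ and $0\le\sigma\le1$. The $L$-functions of the normalized unitary cuspidal automorphic representations of $\mathrm{GL}_1$ and $\mathrm{GL}_2$ over $\Q$ with analytic conductor at most $Q$ have, in total, $O((QH)^{c_0(1-\sigma)})$ zeros with $\re s>\sigma$ and $|\im s|\le H$.
\end{theorem}

The analytic conductor of a factor is comparable to its conductor. So, given $\nu>0$, we may choose $\delta$ so that, taking all quadratic fields together,
\begin{equation}\label{density}
\#\{\text{distinct bad factors of conductor at most }Q\}\ll Q^\nu.
\end{equation}
Except in the proof of Theorem \ref{minimal}(b) and under QRH, we take $\nu=1/4$, so that $\delta$ is an absolute constant.

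Call $F\in\cF(X)$ \emph{regular} if $|D|>\sqrt X$ and, for every nontrivial $\chi\in\cX_F$ with $q(\chi)\le\cL^6$, each factor of $L(s,\chi)$ with conductor greater than $\cL^{40}$ is good.

\begin{lemma}\label{regular}
There are $O(X\cL^{-18})$ irregular fields in $\cF(X)$, and $O(\sqrt X)$ of them have $|D|$ prime. If $F$ is regular, then $L(1,\chi)\ll(\log\cL)^2$ for every nontrivial $\chi$ with $q(\chi)\le\cL^6$, and $R(F)\ll2^{\omega(D)}(\log\cL)^2$.
\end{lemma}

\begin{proof}
A bad factor of conductor $C\in(\cL^{40},X\cL^6]$ affects only those $D$ for which $C\mid Dq$ for some $q\le\cL^6$. There are at most $2X\cL^{12}/C$ such $D$. By \eqref{density}, the sum of $1/C$ over these factors is $O(\cL^{-30})$, which proves the first claim. If $|D|>\sqrt X$ is prime, it must be the largest prime factor of $C$, so the second claim also follows from \eqref{density}.

For regular $F$, apply Lemma \ref{short} to the factors of conductor greater than $\cL^{40}$. Any other factor is a Dirichlet $L$-function, and its value at $1$ is $O(\log\cL)$ by Lemma \ref{long}. The bound for $R(F)$ now follows from \eqref{tail}.
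\end{proof}

The examples in Section \ref{examples} need a still shorter Euler product.

\begin{lemma}\label{veryshort}
Let $\sqrt{\log\cL}\le Z\le\cL^{1/4}$. For all but $O(Xe^{-Z^3/2})$ primes $\ell\le X$ with $\ell\equiv3\pmod4$, the field $F=\Q(\sqrt{-\ell})$ is regular, and $L(1,\chi)\ll\exp S_Z(\chi)$ for every nontrivial $\chi\in\cX_F$ with $q(\chi)\le Z^{10}$.
\end{lemma}

\begin{proof}
By Lemma \ref{regular} we may assume that $F$ is regular. It suffices to prove the bound for each factor of $L(s,\chi)$. A factor whose conductor is prime to $\ell$ has conductor at most $Z^{10}$, and Lemma \ref{long} applies.

Any other factor is good, and it determines $\ell$. By Lemma \ref{structure} it equals $L(s,\psi)$ with $\psi\in\cX_K$, where
$$j=[K:\Q]\le2,\qquad|D_K|\le4Z^{10},\qquad|D_K|q(\psi)\le H=XZ^{10}.$$
Lemma \ref{short} gives $L(1,\psi)\ll\exp(S_Z(\psi)+\Sigma(\psi))$, where
$$\Sigma(\psi)=\sum_{Z^6<p\le\cL}\frac1p\sum_{\N\fp=p}\psi(\fp).$$
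There are $O(Z^{10})$ fields $K$. So it is enough to show, for each $K$, that only $O(He^{-Z^3})$ of these $\psi$ have $|\Sigma(\psi)|>1$.

Let $\psi$ correspond to $K(\sqrt{\beta_0})$, where $(\beta_0)=\fa\fc^2$ with $\fa$ squarefree and integral. Then $\N\fa\le q(\psi)$. By Minkowski's theorem there is a nonzero $\gamma\in\fc^{-1}$ such that $\beta=\beta_0\gamma^2$ has absolute value at most $(|D_K|\N\fa)^{1/j}\le H^{1/j}$ in every embedding. Thus $(\beta)=\fa\fb^2$ with $\fb$ integral and $\N\fb\le|D_K|^{1/2}<Z^6$. It follows that $\psi(\fp)$ is the residue symbol $\leg\beta\fp$ for each $\fp$ occurring in $\Sigma(\psi)$. Moreover, $\beta$ lies in the box $\mathcal B$ of integers of $K$ whose coordinates in the usual integral basis are at most $2H^{1/j}$ in absolute value.

Put $k=\lceil Z^3\rceil$. The number of $\psi$ with $|\Sigma(\psi)|>1$ is at most
$$\sum_{\beta\in\mathcal B}\Bigg(\sum_{Z^6<p\le\cL}\frac1p\sum_{\N\fp=p}\leg\beta\fp\Bigg)^{2k}.$$
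Expand the power. If $\fp_1\cdots\fp_{2k}$ is not a square, then $\prod_i\leg\beta{\fp_i}$ has period at most $\cL^{2k}$ in each coordinate and has mean zero. Its sum over $\mathcal B$ is therefore $O(\cL^{2k}H^{1/2})$. There are at most $(2\cL)^{2k}$ tuples and $k\le\cL^{3/4}+1$, so these terms total at most $X^{1/2+o(1)}$. In the remaining terms the $\fp_i$ can be matched in equal pairs, so their total is
$$\ll H(2k)^k\Bigg(\sum_{p>Z^6}\frac2{p^2}\Bigg)^k\le H\left(\frac{4k}{Z^6}\right)^k.$$
Both totals are $O(He^{-Z^3})$.
\end{proof}

\section{Proof of Main Theorem}\label{mainsection}

We use the following standard bound \cite[Corollary 2.15]{MV}. If $f\ge0$ is multiplicative, is supported on squarefree integers, and has $f(p)\le4$ for all $p$, then
\begin{equation}\label{mult}
\sum_{k\le X}f(k)\ll\frac X\cL\prod_{p\le X}\left(1+\frac{f(p)}p\right).
\end{equation}
Each integer is the radical of $O(1)$ fundamental discriminants, so
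\begin{equation}\label{omegamoments}
\sum_{F\in\cF(X)}t^{\omega(D)}\ll X\cL^{t-1}\qquad(0<t\le4).
\end{equation}
When $t=2$, an admissibility condition saves the whole factor $\cL$.

\begin{lemma}\label{admissible}
For every squarefree $n\ne1$,
$$\sum_{\substack{F\in\cF(X)\\ n\text{ admissible for }D}}2^{\omega(D)}\ll X\frac{|n|}{\varphi(|n|)}\log(2|n|).$$
\end{lemma}

\begin{proof}
Take $f(p)=2$ for $p\mid2n$ and $f(p)=1+\chi_n(p)$ otherwise. If $n$ is admissible for $D$, then $2^{\omega(D)}$ is the value of $f$ at the radical of $D$. By \eqref{mult}, the sum is $\ll X\frac{|n|}{\varphi(|n|)}\exp S_X(\chi_n)$. Finally, $\exp S_X(\chi_n)\asymp L(1+1/\cL,\chi_n)$, which is $O(\log(2|n|))$ by partial summation.
\end{proof}

Given $F\in\cF(X)$, let $\cP$ consist of $\infty$, the primes $p\le y$, and the primes dividing $D$. Let $U\subset\Q^\times/\Q^{\times2}$ be generated by $-1$ and the primes in $\cP$, and represent its elements by squarefree integers. Put $B=\{\eta_m:m\in U\}$. For $\chi\in B$, including the trivial character, define
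$$\Phi(\chi)=\frac{2^{-i(\chi)}}{q(\chi)^2}\prod_{p\in\cP\setminus\{\infty\}}\prod_{\fp\mid p}\frac{1-\chi(\fp)\N\fp^{-2}}{1-\chi(\fp)\N\fp^{-1}}.$$
Since $y\ge\cL^{16}$, we have
\begin{equation}\label{bigprimes}
\sum_{p\mid D,\ p>y}\frac1p\ll\cL^{-15},\qquad\text{and hence}\qquad\Phi(\chi)\ll\frac{(\log\cL)^2}{q(\chi)^2}.
\end{equation}

\begin{lemma}\label{poisson}
We have
$$\sum_{F\in\cF(X)}\Bigg|\kappa(F)\sum_{\chi\in B}\Phi(\chi)-c(F)2^{\omega(D)}\Bigg|\ll X(\log\cL)^3.$$
\end{lemma}

\begin{proof}
The map $m\mapsto\eta_m$ from $U$ to $B$ is two-to-one, and $\Phi(\eta_m)=\prod_{v\in\cP}\phi_v(m)$. The group $U$ has order $2^{\#\cP}$ and embeds in $\prod_{v\in\cP}V_v$, which has order $4^{\#\cP}$. The product of the Hilbert symbols is a perfect pairing on the latter group, and it is trivial on $U\times U$ by reciprocity. So $U$ is its own annihilator, and Poisson summation gives
\begin{equation}\label{poissoneq}
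\sum_{\chi\in B}\Phi(\chi)=\frac12\sum_{n\in U}\prod_{v\in\cP}\widehat\phi_v(n),\qquad\widehat\phi_v(n)=\frac12\sum_{x\in V_v}\phi_v(x)(x,n)_v.
\end{equation}
We have $\widehat\phi_v(1)=\mu_v$. After multiplication by $\kappa(F)$, the term $n=1$ is therefore $c(F)2^{\omega(D)}(1+O(1/y))$.

For the other terms, note first that $|\widehat\phi_v(n)|\le\mu_v$. Next, $\phi_p(Dx)=\phi_p(x)$, so $\widehat\phi_p(n)=(D,n)_p\widehat\phi_p(n)$. Hence only admissible $n$ contribute. Finally, let $p$ be an odd prime dividing $n$, and let $u$ be a nonsquare unit of $\Q_p$. Then $(u,n)_p=-1$, so
$$2\widehat\phi_p(n)=\phi_p(1)-\phi_p(u)\pm\big(\phi_p(p)-\phi_p(up)\big).$$
Thus $|\widehat\phi_p(n)|$ is $\frac12(a_p^2-b_p^2)$ if $p$ splits, is $0$ if $p$ is inert, and is at most $a_p-b_p$ if $p$ ramifies. Since $a_p-b_p=2/(p+1)$ and $2\le a_p+b_p\le a_p^2+b_p^2$, we get $|\widehat\phi_p(n)|\le2\mu_p/p$ in every case. This bound is trivial for $p=2$.

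It follows that an admissible $n$ contributes $O(2^{\omega(D)}2^{\omega(n)}/|n|)$ to \eqref{poissoneq}. By \eqref{bigprimes}, the $n$ with a prime factor above $y$ contribute $O(2^{\omega(D)}/\cL)$ in all. This error and the error in the term $n=1$ sum to $O(X)$ by \eqref{omegamoments}. By Lemma \ref{admissible}, the contribution of the remaining $n\ne1$, summed over $F$, is
$$\ll X\sum_{\substack{n\ge1\text{ squarefree}\\p\mid n\Rightarrow p\le y}}\frac{2^{\omega(n)}\log(2n)}{\varphi(n)}\ll X\prod_{p\le y}\left(1+\frac2{p-1}\right)\Bigg(1+\sum_{p\le y}\frac{\log p}p\Bigg)\ll X(\log y)^3.$$
Since $\log y\ll\log\cL$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{ratio} and Lemma \ref{poisson}, it suffices to prove that
\begin{equation}\label{compare}
\sum_{F\in\cF(X)}\Bigg|\sum_{\chi\ne1}\frac{2^{-i(\chi)}}{q(\chi)^2}\frac{L(1,\chi)}{L(2,\chi)}-\sum_{\chi\in B}\Phi(\chi)\Bigg|\ll X(\log\cL)^3.
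\end{equation}
Both inner sums are $O(2^{\omega(D)}\cL^2)$ by \eqref{tail} and \eqref{bigprimes}. By the Cauchy--Schwarz inequality, \eqref{omegamoments}, and Lemma \ref{regular}, the irregular fields contribute
$$\ll\cL^2(X\cL^3)^{1/2}(X\cL^{-18})^{1/2}\ll X.$$
So we consider only regular fields. The characters with $q(\chi)>\cL^6$ contribute $O(2^{\omega(D)}/\cL)$ to each inner sum, and hence $O(X)$ to \eqref{compare}. The trivial character contributes $O(X(\log\cL)^2)$. Each remaining character contributes $O((\log\cL)^2/q(\chi)^2)$ to each inner sum in which it occurs. We divide these characters into three classes.

First take those that are not biquadratic. By Lemmas \ref{structure} and \ref{admissible}, they contribute
$$\ll(\log\cL)^2\sum_{q\ge1}\frac{\tau(q)}{q^2}\sum_{\substack{n\mid q,\ n\ne1\\ n\text{ squarefree}}}X\frac{|n|}{\varphi(|n|)}\log(2|n|)\ll X(\log\cL)^2,$$
where $n$ may have either sign.

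The biquadratic characters with $q(\chi)\le\cL^6$ lie in $B$, because $e\mid Dq(\chi)$ in Lemma \ref{structure}(ii). The second class consists of those with $\min(|e|,|e'|)\le\cL^{40}$, say $|e|\le\cL^{40}$. Such a character is determined by $D$ and $e$. For given $e$ and $q$, at most $2X\gcd(e,q)/|e|$ values of $D$ satisfy $e\mid Dq$. So this class contributes
$$\ll X(\log\cL)^2\sum_{q\ge1}\frac1{q^2}\sum_{1\le e\le\cL^{40}}\frac{\gcd(e,q)}e\ll X(\log\cL)^3\sum_{q\ge1}\frac{\tau(q)}{q^2}\ll X(\log\cL)^3.$$

In the third class, both $L(s,\chi_e)$ and $L(s,\chi_{e'})$ are good and have conductor greater than $\cL^{40}$. By Lemma \ref{short} and \eqref{bigprimes}, the term of $\chi$ in the first inner sum is $\Phi(\chi)(1+O(\cL^{-2}))$. This class therefore contributes $O(2^{\omega(D)}/\cL)$ to the difference of the inner sums, and $O(X)$ to \eqref{compare}.

This proves the first assertion of the theorem. The second follows from Markov's inequality, since $\#\cF(X)\asymp X$ and $\log\log|D|\sim\log\cL$ for $\sqrt X<|D|\le X$.
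\end{proof}

\begin{proof}[Proof of Corollary \ref{EK}]
By the Erd\H os--Kac theorem for fundamental discriminants, $(\omega(D)-\log\log|D|)/\sqrt{\log\log|D|}$ has a standard normal limiting distribution. In particular, $2^{\omega(D)}\ge(\log|D|)^{1/2}$ for 100\% of quadratic fields. Theorem \ref{main} then gives $\log R(F)=\omega(D)\log2+O(1)$ for 100\% of quadratic fields, and the corollary follows.
\end{proof}

\section{Proof of the Lower Bounds}\label{lowersection}

All of our lower bounds come from the next proposition.

\begin{prop}\label{positivity}
Let $F$ have degree $d$, and let $G\subset\cX_F$ be a group of $g$ characters that are unramified at every place. Let $T=\log\log z$ be sufficiently large in terms of $d$, and let $c_1>0$. Suppose that
$$L(1,\chi)\ge c_1\exp S_z(\chi)$$
for all but at most one of the nontrivial characters $\chi=\psi\eta_m$ with $\psi\in G$ and $m$ a positive integer at most $T^3$. Then \eqref{lowereq} holds with $g$ in place of $h$, with a constant depending only on $d$ and $c_1$.
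\end{prop}

\begin{proof}
Let $\cA\subset\cX_F$ be finite and let $\fp$ be a prime of $F$. Divide $\cA$ into classes $\cA_1,\dots,\cA_r$ modulo the subgroup of characters unramified at $\fp$, and choose $\psi_i\in\cA_i$. A product of characters from different classes is ramified at $\fp$, so it vanishes there. Hence
$$\sum_{\chi,\chi'\in\cA}(\chi\chi')(\fp)=\sum_{i=1}^r\Bigg(\sum_{\chi\in\cA_i}(\chi\psi_i)(\fp)\Bigg)^2\ge0.$$
Summing over primes gives $\sum_{\chi,\chi'\in\cA}S_z(\chi\chi')\ge0$.

Suppose now that $A=\#\cA\ge T$ and that each product $\chi\chi'$ has the form in the hypothesis. Discard the pairs whose product is trivial or exceptional. There are at most $2A$ of them, and each has $S_z(\chi\chi')\le2dT$. At least $A^2/2$ pairs remain, and the mean of $S_z(\chi\chi')$ over these is at least $-8dT/A\ge-8d$. By Jensen's inequality,
\begin{equation}\label{jensen}
\sum_{\substack{\chi,\chi'\in\cA\\\chi\ne\chi'}}L(1,\chi\chi')\ge\tfrac12c_1e^{-8d}A^2.
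\end{equation}

If $g\ge T$, take $\cA=G$. Each nontrivial character of $G$ occurs $g$ times in \eqref{jensen}, so \eqref{ratio} gives $R(F)\gg g$.

If $g<T$, put $n=\lceil T/g\rceil$. The homomorphism $\Q^\times/\Q^{\times2}\to\cX_F/G$ sending $m$ to $\eta_mG$ has a kernel of order at most $dg$. So among the first $n+\lfloor\log(dg)/\log2\rfloor$ primes there are $p_1,\dots,p_n$ whose images are linearly independent over $\mathbb F_2$. The largest of them, say $P$, satisfies $n\le P\ll_d n(\log T)^2$. In particular $P^2\le T^3$. Take
$$\cA=\eta_{p_1}G\cup\dots\cup\eta_{p_n}G,\qquad A=ng\ge T.$$
In \eqref{jensen}, a nontrivial character of $G$ occurs $ng$ times and has $q(\chi)=1$. A character of $\eta_{p_ip_j}G$ with $i\ne j$ occurs $2g$ times and has $q(\chi)\le(4P^2)^d$. In both cases the multiplicity times $q(\chi)^2$ is $O_d(gP^{4d})$. Therefore
$$R(F)\gg\frac{(ng)^2}{gP^{4d}}\gg\frac g{n^{4d-2}(\log T)^{8d}}.$$
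Since $n\le2T/g$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $|D_F|$ is large, because $R(F)>0$ and only finitely many fields have bounded discriminant. Let $G$ be the character group of $\Cl_F/\Cl_F^2$, which has order $h$. The characters in Proposition \ref{positivity} have $q(\chi)\le(4T^3)^d\le|D_F|$. So Lemma \ref{long} verifies its hypothesis with $z=|D_F|$.

Under QRH in degree $d$, take $\delta=\min(1-\theta,1/4)$. Every $L(s,\chi)$ is then good, and Lemma \ref{short} with $X=|D_F|$ verifies the hypothesis with $z=\log|D_F|$. If $d=2$, genus theory shows that all the nontrivial characters $\psi\eta_m$ are biquadratic, so QRH in degree $1$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}{\rm(b)}]
Put $T=\log\log\cL$, and choose $\delta$ so that \eqref{density} holds with $\nu=\epsilon/3$. Discard the fields with $|D|\le X^{\epsilon/2}$. Discard also those for which $L(s,\chi_{mD})$ is bad for some positive integer $m\le T^3$. The conductor of $\chi_{mD}$ lies between $|D|/(4T^3)$ and $4T^3X$, and the pair $(m,\chi_{mD})$ determines $F$. So we have discarded $O_\epsilon(X^{\epsilon/2})$ fields.

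For any other field and any nonsquare $m\le T^3$, we have $L(s,\eta_m)=L(s,\chi_m)L(s,\chi_{mD})$. Apply Lemma \ref{long}, with $K=\Q$ and $Q=\cL$, to the first factor, and apply Lemma \ref{short} to the second. This gives $L(1,\eta_m)\gg_\epsilon\exp S_\cL(\eta_m)$, with at most one exceptional character. Proposition \ref{positivity}, with $G$ trivial and $z=\cL$, now gives $R(F)\gg_\epsilon T^{-6}(\log T)^{-16}$. Hence $R(F)>T^{-6-\epsilon}$ for large $X$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Fields with Few $D_4$ Extensions}

Our examples are fields $\Q(\sqrt{-\ell})$ in which all very small primes are inert. The only characters of small conductor are then the $\eta_m$, and $\eta_m$ has weight $O(m^{-4})$ in \eqref{ratio}. We choose the splitting of the next range of primes so that $L(1,\eta_m)$ is small for as many $m$ as possible.

\begin{lemma}\label{signs}
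Fix $0<\epsilon<1$ and let $Z$ be large. Put
$$Y=\exp\sqrt{\log Z},\qquad T=\sum_{Y<p\le Z}\frac1p\sim\frac12\log\log Z,\qquad M=T^{2-\epsilon}.$$
There are signs $\xi_p=\pm1$, for $Y<p\le Z$, such that every squarefree $m\ne1$ with $|m|\le(\log Z)^3$ satisfies
$$\sum_{Y<p\le Z}\frac{1+\xi_p}p\leg mp=\begin{cases}-3\log M+O_\epsilon(1)&\text{if }|m|\le M,\\O_\epsilon(1)&\text{if }|m|>M.\end{cases}$$
\end{lemma}

\begin{proof}
All sums over $p$ in this proof are over $Y<p\le Z$. For $0<|k|\le(\log Z)^4=(\log Y)^8$, the Siegel--Walfisz theorem gives
\begin{equation}\label{SW}
\sum_p\frac1p\leg kp=\begin{cases}T&\text{if $k$ is a square},\\O(1/\log Z)&\text{otherwise}.\end{cases}
\end{equation}
Let $\mathcal M$ be the set of squarefree $m\ne1$ with $|m|\le M$, and put
$$f(p)=-\frac{3\log M}T\sum_{m\in\mathcal M}\leg mp.$$
By \eqref{SW}, the conclusion of the lemma holds with the real numbers $f(p)$ in place of $\xi_p$. We convert these numbers into signs in two steps.

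First, let $f^*(p)=f(p)$ if $|f(p)|\le1$, and $f^*(p)=0$ otherwise. Put $r=\lceil4/\epsilon\rceil$, and note that $|f(p)-f^*(p)|\le f(p)^{2r}$. A tuple in $\mathcal M^{2r}$ with square product has product $k^2$ for some $k\le M^r$. By the divisor bound there are $O_r(M^{r+1})$ such tuples. Since $M^{2r}\le\log Z$ for large $Z$, \eqref{SW} gives
$$\sum_p\frac{|f(p)-f^*(p)|}p\ll_r\left(\frac{\log M}T\right)^{2r}TM^{r+1}\le(\log M)^{2r}T^{3-\epsilon r}\ll_\epsilon1.$$
So the conclusion also holds with $f^*(p)$ in place of $\xi_p$.

Second, choose independent random signs $\xi_p$ with mean $f^*(p)$. For each $m$, the sum $\sum_p(\xi_p-f^*(p))\leg mp/p$ has mean zero and variance at most $\sum_pp^{-2}\le1/Y$. By Chebyshev's inequality, it exceeds $1$ in absolute value with probability at most $1/Y$. There are at most $2(\log Z)^3<Y$ values of $m$, so some choice of signs works for all of them.
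\end{proof}

\begin{prop}\label{construction}
Fix $0<\epsilon<1$, let $X$ be large, and let $\sqrt{\log\cL}\le Z\le\cL^{1/4}$. There are at least $Xe^{-3Z}/\cL$ primes $\ell\le X$ with $\ell\equiv3\pmod8$ and
$$R\big(\Q(\sqrt{-\ell})\big)\ll_\epsilon(\log\log Z)^{-6+3\epsilon}.$$
\end{prop}

\begin{proof}
Keep the notation of Lemma \ref{signs}. Consider the primes $\ell\equiv3\pmod8$ such that $\leg{-\ell}p=-1$ for odd $p\le Y$, and $\leg{-\ell}p=\xi_p$ for $Y<p\le Z$. These conditions hold throughout some reduced residue class modulo $W=4\prod_{p\le Z}p=e^{(1+o(1))Z}$. Since $W=X^{o(1)}$, the quantitative form of Linnik's theorem \cite[Corollary 18.8]{IK} provides $\gg X/(W^{3/2}\cL)$ primes $\ell\le X$ in this class. Remove the exceptions in Lemma \ref{veryshort}. As $\cL\le e^{Z^2}$, at least $Xe^{-3Z}/\cL$ primes remain.

Let $\ell$ be one of them and put $F=\Q(\sqrt{-\ell})$. We estimate \eqref{ratio} in four ranges, using \eqref{tail} in the first three. The characters with $q(\chi)>\cL^6$ contribute $O(1/\cL)$. Those with $Z^{10}<q(\chi)\le\cL^6$ contribute $O((\log\cL)^2Z^{-5})=O(1/Z)$, by Lemma \ref{regular}. Those with $(\log Z)^6<q(\chi)\le Z^{10}$ have $L(1,\chi)\ll(\log Z)^2$ by Lemma \ref{veryshort}, so they contribute $O(1/\log Z)$.

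Now let $q(\chi)\le(\log Z)^6$. Say that $\chi$ corresponds to $F(\sqrt\beta)$, where $(\beta)=\fa\fc^2$ with $\fa$ squarefree and integral. We have $\N\fa\le q(\chi)<Y$, and every prime up to $Y$ is inert in $F$. So $\fa$ is generated by a squarefree rational integer. The class number of $F$ is odd, so $\fc$ is principal, and the units of $F$ are $\pm1$. Hence $\chi=\eta_m$ for a squarefree $m\ne1$ with $m^2\le q(\chi)$. Moreover,
$$S_Z(\eta_m)=\sum_{Y<p\le Z}\frac{1+\xi_p}p\leg mp.$$
Lemmas \ref{veryshort} and \ref{signs} now give
$$R(F)\ll_\epsilon\sum_{1\le|m|\le M}\frac{M^{-3}}{m^4}+\sum_{|m|>M}\frac1{m^4}+\frac1{\log Z}\ll M^{-3}\ll(\log\log Z)^{-6+3\epsilon},$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}{\rm(a)} and {\rm(c)}]
We may assume that $\epsilon<1$. For (a), apply Proposition \ref{construction} with $Z=\cL^{1/4}$ and with $\epsilon/4$ in place of $\epsilon$. This also gives the upper bound for both minima in (c). The lower bound for both follows from Theorem \ref{lower}, since $h\ge1$ and $h\asymp2^{\omega(D)}$.
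\end{proof}

The inequality $R(F)\ll2^{\omega(D)}$ also fails for some fields, for a simpler reason. Take $Z=\cL^{1/4}$ and define $W$ as above. By Linnik's theorem and \eqref{density}, there are distinct primes $\ell_1,\ell_2\in(\sqrt X,X]$, both congruent to $1$ modulo $W$, for which $L(s,\chi_{\ell_1})$ and $L(s,\chi_{\ell_2})$ are good. Lemma \ref{short} gives $L(1,\chi_{\ell_i})\asymp\log\cL$. For $F=\Q(\sqrt{\ell_1\ell_2})$, the unramified character $\eta_{\ell_1}$ alone then gives $R(F)\gg(\log\log D)^2$, although $\omega(D)=2$.

\subsection{Counting the Exceptional Fields}

\begin{proof}[Proof of Theorem \ref{exceptions}]
Suppose that $F\in\cF(X)$ has $R(F)\le(\log|D|)^{\alpha\log2}$. By Theorem \ref{lower}, either $\#\Cl_F[2]<\log\cL$ or $\#\Cl_F[2]\ll\cL^{\alpha\log2}$. In both cases $\omega(D)\le(\alpha+o(1))\log\cL$. By \eqref{omegamoments}, for any fixed $0<t\le1$ the number of such fields is at most $X\cL^{t-1-\alpha\log t+o(1)}$. Taking $t=\alpha$, or letting $t\to0$ if $\alpha=0$, proves the upper bound.

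If $\alpha=0$, the lower bound follows from Proposition \ref{construction} with $Z=\sqrt{\log\cL}$. If $\alpha>0$, fix $0<t<\alpha$ and put $k=\lfloor t\log\cL\rfloor$. By the Sathe--Selberg theorem (see \cite[Section 7.4]{MV}), the number of odd squarefree $n\le X$ with $\omega(n)=k$ is
$$\asymp\frac X\cL\cdot\frac{(\log\cL)^{k-1}}{(k-1)!}=X\cL^{-(1-t+t\log t)+o(1)}.$$
For each such $n$, one of $\pm n$ is a fundamental discriminant. By Lemma \ref{regular}, all but $O(X\cL^{-18})$ of the resulting fields have $|D|>\sqrt X$ and $R(F)\ll\cL^{t\log2}(\log\cL)^2$. For large $X$ these fields satisfy $R(F)\le(\log|D|)^{\alpha\log2}$. Letting $t\to\alpha$ completes the proof.
\end{proof}

\end{document}
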